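\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\HP}{\mathrm H\Phi}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\textbf{An elementary proof of the $L^p$-estimates for maximal averages
along mixed homogeneous hypersurfaces in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

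\noindent\textbf{Abstract:} Buschenhenke, Li, M\"uller and Wang have recently
found the critical Lebesgue exponent for maximal averages along the graph of a
mixed homogeneous function of two variables. Their proof depends on the theory
of FIO-cone multipliers, and through it on the main estimate in the work of
Guth, Wang and Zhang on the cone. We prove their theorem in full by means of
stationary phase, Plancherel's theorem, Littlewood--Paley theory and
interpolation. In the hardest case we do not pass to a single Fourier
multiplier. Instead we linearize the supremum and estimate the adjoint operator
on $L^4$, for which the classical bilinear $L^2$-argument turns out to be enough.

\tableofcontents

\section{Introduction}
\subsection{Preliminaries}

By Stein's theorem \cite{St76}, the spherical maximal operator is bounded on
$L^p(\R^3)$ exactly when $p>3/2$. Boundedness in this range persists for compact
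surfaces of non-vanishing Gaussian curvature \cite{Gr81,RdF}. When the curvature
has zeros, the answer depends on whether the surface is transversal, i.e., on
whether its affine tangent planes avoid the origin.

For transversal surfaces of finite type, the range $p>2$ was settled by Ikromov,
Kempe and M\"uller \cite{IKM05,IKM10}. The articles \cite{BDIM19,BIM25} deal
with $p\le2$, apart from an exceptional class of surfaces. To treat a model
surface from that class, Buschenhenke, Dendrinos, Ikromov and M\"uller
\cite{BDIM25} created a theory of FIO-cone multipliers, based on the work of
Guth, Wang and Zhang \cite{GWZ}. Near a non-transversal point of an analytic
surface, the condition $p>2$ is always sufficient, by Zimmermann \cite{Zi14} and
Lee, Lee, Oh and Oh \cite{LLOO}. Critical exponents below $2$ were found by Li
and Wang \cite{LW24} for graphs of homogeneous polynomials, and by Buschenhenke,
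Li, M\"uller and Wang \cite{BLMW} for graphs of mixed homogeneous functions. The
case of identically vanishing curvature is studied in \cite{LW26}.

The purpose of this article is to give a simpler proof of the main theorem of
\cite{BLMW}.

\subsection{The main result}

Let $\ka_1,\ka_2>0$, $|\ka|:=\ka_1+\ka_2$ and
$\delta_r x:=(r^{\ka_1}x_1,r^{\ka_2}x_2)$. Let $\Phi:\R^2\setminus\{0\}\to\R$ be
real analytic, with $\Phi(\delta_rx)=r\Phi(x)$ for $r>0$. We write $S$ for its
graph and $\HP:=\det D^2\Phi$. Fix $\psi\in C_0^\infty(\R^2)$ with $\psi\ge0$ and
$\psi(0)>0$, and put
\[
\M f(y):=\sup_{t>0}\Big|\int_{\R^2}f\big(y-t(x,\Phi(x))\big)\psi(x)\,dx\Big|,
\qquad y\in\R^3 .
\]

A point $x\ne0$ is \emph{transversal} if $\Phi(x)\neq x\cdot\nabla\Phi(x)$. A
\emph{root} is a point $\zeta\ne0$ with $\HP(\zeta)=0$. Following \cite{BLMW}, we
call a root
\begin{itemize}
\item of \emph{Type A}, if $\nabla\Phi(\zeta)=0$;
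\item of \emph{Type B}, if neither component of $\nabla\Phi(\zeta)$ is zero; it
is then of Type $\mathrm{B_T}$ if it is transversal, and of Type
$\mathrm{B_{NT}}$ if it is not;
\item of \emph{Type C}, if exactly one component of $\nabla\Phi(\zeta)$ is zero.
\end{itemize}
We denote by $N=N(\zeta)$ and $T=T(\zeta)$ the orders of vanishing of $\HP$ and
of $\Phi$ at $\zeta$, and put $M=M(\zeta):=N+2$. All these notions are invariant
under the dilations $\delta_r$.

\begin{assumptions}\label{ass}
{\rm(i)} $|\ka|\le1$, $\ka_1\neq\ka_2$ and $\HP\not\equiv0$.

{\rm(ii)} At every root of Type A on the $x_1$-axis, $T\ka_2\ne1$ and
$(1-T)\ka_1+T\ka_2\neq1$. The same holds on the $x_2$-axis, with $\ka_1$ and
$\ka_2$ interchanged.
\end{assumptions}

For polynomials, (ii) follows from (i); see Remark \ref{poly}. By analyticity
and homogeneity, the unit circle contains only finitely many roots, each of
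finite order. Let $M_{B_T}$ and $M_C$ be the largest values of $M$ among the
roots of Type $\mathrm{B_T}$ and of Type C, respectively, with the value $2$ if
there is no such root.

\begin{theorem}[Buschenhenke, Li, M\"uller and Wang]\label{main}
Under Assumptions \ref{ass}, let
\[
p_\Phi:=\max\Big\{\frac32,\ \frac{2(M_{B_T}+1)}{M_{B_T}+3},\
\frac{2M_C}{M_C+1}\Big\}.
\]
Then $\M$ is bounded on $L^p(\R^3)$ if $p>p_\Phi$. It is unbounded if
$p<p_\Phi$, and also if $p=3/2$.
\end{theorem}

It is convenient to set
\begin{equation}\label{beta}
\beta:=\frac{M+1}2\ \text{ for Type }\mathrm{B_T},\qquad
\beta:=M\ \text{ for Type C}.
\end{equation}
Then $p_\Phi$ is the largest of $3/2$ and the numbers $2\beta/(\beta+1)$. In
particular, $p_\Phi<2$.

\subsection{On the proof}

The main difficulty lies in the roots of Type $\mathrm{B_T}$. Near such a root,
the Fourier transform of the surface measure is concentrated close to a curved
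cone. In \cite{BLMW} the supremum in $t$ is removed at the outset. What remains
is a sharp $L^p$-estimate for an oscillating cone multiplier, and this is
obtained by extending \cite{BDIM25} and \cite{GWZ} to general cones.

We keep the supremum, linearize it, and estimate the adjoint on $L^4$.
Plancherel's theorem reduces this to $L^2$-norms over certain tubes. Each tube is
influenced only by a set of small volume, even if all $t\in[1,2]$ are allowed.
Applying the $L^2$-bound \emph{for the maximal operator} to the part of the
function living on that set then gives the sharp exponent (Section \ref{secB}).
We neither use nor recover the multiplier estimates of \cite{BDIM25}.

There are two further simplifications. A single normal form (Lemma \ref{normal})
serves all roots of Types B and C, for upper as well as lower bounds, and no
Airy-type expansions are needed. Roots of Type A are reduced by scaling to the
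Fourier decay for surfaces of non-vanishing curvature.

Several ingredients are due to others. From \cite{BLMW} we take the reduction by
homogeneity, the scaling at roots of Type A on the axes, and the dimensions of
the test boxes in Section \ref{secN}. That non-transversality improves the
$t$-derivative is used in \cite{LLOO} and \cite{BLMW}. Lemma \ref{global} is the
bootstrap argument of Nagel, Stein and Wainger \cite{NSW}, in a form that goes
back to Christ (see \cite{Ca}). The bilinear $L^2$-estimate for the cone is
classical (compare \cite{Mo,Bo95}), and we combine it with the Whitney
decomposition of Tao, Vargas and Vega \cite{TVV}. Playing an $L^2$-estimate
against the size of the support of a kernel goes back to Fefferman's work on
Bochner--Riesz means \cite{Fe}. Local $L^2$-norms on boxes adapted to angular
sectors are central in \cite{GWZ,BDIM25}. All of these steps are proved below.

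\medskip
\noindent\textbf{Conventions:} We fix an even function
$\chi_0\in C_0^\infty(-2,2)$ which equals $1$ on $[-1,1]$ and is non-increasing
on $[0,\infty)$, and put $\chi_1(r):=\chi_0(r)-\chi_0(2r)$. The parameters $\la$
and $h$ are dyadic. By $m(D)$ we denote the operator with Fourier multiplier $m$.
We put $P_\la:=\chi_1(|D|/\la)$ and
$\tilde P_\la:=P_{\la/2}+P_\la+P_{2\la}$, and write $M_{\rm HL}$ for the
Hardy--Littlewood maximal operator. The symbol $O(\la^{-\infty})$ means
$O(\la^{-l})$ for every $l$. Maximal estimates are stated for Schwartz functions.
For positive measures they extend by monotone convergence to non-negative lower
semicontinuous functions.

\section{Basic properties of $\Phi$ near roots of Type B or C}\label{secnf}

We identify $\ka$ with the matrix $\diag(\ka_1,\ka_2)$, and note that $1-\ka$ is
invertible. Let $K:=\diag(\ka_1,\ka_2,1)$, so that the linear maps $e^{sK}$
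preserve $S$. Euler's identity and its derivative read
\begin{equation}\label{euler}
\ka x\cdot\nabla\Phi(x)=\Phi(x),\qquad
D^2\Phi(x)\,\ka x=(1-\ka)\nabla\Phi(x).
\end{equation}
If $v$ and $\ka\zeta$ are linearly independent, then
$(s,u)\mapsto\delta_{e^s}(\zeta+uv)$ is a coordinate system near $\zeta$. By
homogeneity, $N(\zeta)$ and $T(\zeta)$ are therefore also the orders of vanishing
of $\HP$ and $\Phi$ along the line $\zeta+\R v$.

\begin{lemma}\label{normal}
Let $\zeta$ be a root with $\nabla\Phi(\zeta)\ne0$, and let $v\neq0$ be
orthogonal to $(1-\ka)\nabla\Phi(\zeta)$. Then
$\ka\zeta\cdot(1-\ka)\nabla\Phi(\zeta)\ne0$, so that $v$ and $\ka\zeta$ are
linearly independent. Moreover,
\[
\varphi(u):=\Phi(\zeta+uv)-\Phi(\zeta)-u\,v\cdot\nabla\Phi(\zeta)
\]
vanishes at $u=0$ exactly to the order $M$.
\end{lemma}

\begin{proof}
By \eqref{euler}, the singular symmetric matrix $D^2\Phi(\zeta)$ maps $\ka\zeta$
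to $(1-\ka)\nabla\Phi(\zeta)\ne0$. It thus has rank one, and its quadratic form
vanishes only on its kernel. This gives the first claim.

For small $u$, let $x:=\zeta+uv$, $W(u):=\nabla\Phi(x)-\nabla\Phi(\zeta)$ and
\[
a:=\ka x\cdot D^2\Phi(x)\ka x,\qquad b:=\ka x\cdot D^2\Phi(x)v,\qquad
c:=v\cdot D^2\Phi(x)v=\varphi''(u).
\]
Then $|a|\sim1$, and $b=v\cdot(1-\ka)W$ by \eqref{euler}. Also
\begin{equation}\label{abc}
ac=b^2+\det(\ka x,v)^2\,\HP(x),
\end{equation}
where the last term has size $\sim|u|^N$. Since $W'=D^2\Phi(x)v$, it follows that
\[
|W'|\lesssim|b|+|c|\lesssim|W|+|u|^N .
\]
As $W(0)=0$, Gronwall's inequality gives $W=O(|u|^{N+1})$. Hence
$b^2=O(|u|^{2N+2})$, and \eqref{abc} shows that $|\varphi''(u)|\sim|u|^N$.
\end{proof}

In the situation of the lemma, put
\[
z:=(\zeta,\Phi(\zeta)),\qquad w:=(v,v\cdot\nabla\Phi(\zeta)),\qquad
\nu:=(-\nabla\Phi(\zeta),1).
\]
Near $z$, the surface $S$ is parametrized by
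\begin{equation}\label{X}
X(s,u):=e^{sK}\big(z+uw+\varphi(u)e_3\big).
\end{equation}
From \eqref{euler}, the choice of $v$ and the lemma we get
\begin{equation}\label{orth}
\nu\cdot w=\nu\cdot Kw=\nu\cdot Kz=0,\qquad
\nu\cdot K^2z=\ka\zeta\cdot(1-\ka)\nabla\Phi(\zeta)\neq0 .
\end{equation}
Consequently there is an analytic function $q$ with $q(0,0)\ne0$ such that
\begin{equation}\label{q}
\nu\cdot e^{sK}(z+uw)=\nu\cdot z+s^2q(s,u).
\end{equation}

\begin{remark}\label{types}
After interchanging the coordinates if necessary, we shall always assume that
$\nu_2\neq0$. Then $v_1\ne0$. By \eqref{euler},
$\Phi(\zeta)-\zeta\cdot\nabla\Phi(\zeta)=-\zeta\cdot(1-\ka)\nabla\Phi(\zeta)$, so
$\zeta$ is non-transversal exactly when it is parallel to $v$.

(a) For Type $\mathrm{B_{NT}}$ we may thus take $v=\zeta$, and then $w=z$.

(b) For Type C we may take $v=(1,0)$, and then $w=e_1$ is an eigenvector of $K$.
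Since $\ka\zeta$ is not parallel to $v$, neither is $\zeta$. So roots of Type C
are transversal.
\end{remark}

\section{Necessary conditions}\label{secN}

\begin{theorem}\label{nec}
If $\M$ is bounded on $L^p$, then $p>3/2$, and $p\ge2\beta/(\beta+1)$ for every
root of Type $\mathrm{B_T}$ or C.
\end{theorem}

\begin{proof}
The map
\begin{equation}\label{sweep}
(t,x)\mapsto t(x,\Phi(x))
\end{equation}
has Jacobian $\pm t^2(\Phi-x\cdot\nabla\Phi)$, so it is a local diffeomorphism
wherever $x$ is transversal. Transversal points exist, for otherwise
differentiating $\Phi=x\cdot\nabla\Phi$ would give $D^2\Phi(x)x\equiv0$ and hence
$\HP\equiv0$. By dilation, there are such points at which $\psi>0$. Stein's
function
\[
f(y):=|y|^{-2}\big(\log(1/|y|)\big)^{-1}\mathbf 1_{\{|y|<1/2\}}
\]
belongs to $L^p$ for $p\le3/2$, and its integral over any smooth surface through
the origin diverges. Thus $\M f=\infty$ at $t(x,\Phi(x))$ whenever $x\ne0$ and
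$\psi(x)>0$. These points fill a set with non-empty interior, so $p>3/2$ is
necessary.

Now let $\zeta$ be of Type $\mathrm{B_T}$ or C, dilated so that $\psi(\zeta)>0$.
Let $c>0$ be a small constant, $0<h\ll c$ and $\rho:=ch^{M-\beta}$. For
$|s|\le2\rho$ and $|u|\le h$ we claim that
\[
\nu\cdot\partial_sX=O(h^{M-\beta}),\qquad
\nu\cdot\partial_uX=O(h^{M-1}),\qquad
\dist(\partial_uX,\R w)=O(h^{\beta-1}).
\]
The first bound follows from \eqref{q}. For the other two, note that
$\partial_uX=e^{sK}w+O(h^{M-1})$. For Type C, $e^{sK}w$ is parallel to $w$ and
hence orthogonal to $\nu$. For Type $\mathrm{B_T}$ we have $e^{sK}w=w+O(\rho)$,
and $\nu\cdot e^{sK}w=O(\rho^2)$ by \eqref{orth}, where
$\rho=ch^{\beta-1}=ch^{(M-1)/2}$. This proves the claim.

It follows that for $|s|\le\rho$, $|s'-s|\le h^\beta$, $|u|,|u'|\le h$ and
$1\le t\le 2$, the point $tX(s,u)-tX(s',u')$ lies in
\[
Q:=\{y:\ |y|<Ch,\ \dist(y,\R w)<Ch^\beta,\ |\nu\cdot y|<Ch^M\}.
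\]
Hence $\M\mathbf 1_Q\gtrsim h^{1+\beta}$ at all these points $tX(s,u)$. Since
$\zeta$ is transversal, \eqref{sweep} shows that they fill a set of measure
$\gtrsim h^{1+M-\beta}$. As $|Q|\lesssim h^{1+\beta+M}$, boundedness on $L^p$
implies $h^{(1+\beta)p}\lesssim h^{2\beta}$. Letting $h\to0$ finishes the proof.
\end{proof}

\section{Sufficiency: Reduction to small pieces of $S$}

For a finite positive measure $\mu$ on $\R^3$, of mass $\|\mu\|$, let
\[
\mu_t*f(y):=\int f(y-tx)\,d\mu(x),\qquad \M_\mu f:=\sup_{t>0}|\mu_t*f| .
\]
The norm $\|\M_\mu\|_{p\to p}$ is monotone in $\mu$, and it does not change if
$\mu$ is replaced by its image under an invertible linear map. For
$V\subset\R^2\setminus\{0\}$, let $\mu_V$ be the image of Lebesgue measure on $V$
under $x\mapsto(x,\Phi(x))$.

\begin{theorem}\label{local}
Let $\zeta\neq0$ and $3/2<p<2$. If $\zeta$ is a root of Type $\mathrm{B_T}$ or C,
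assume also that $p>2\beta/(\beta+1)$. Then $\zeta$ has a neighborhood $V$ for
which $\M_{\mu_V}$ is bounded on $L^p$.
\end{theorem}

This yields the remaining part of Theorem \ref{main}. Indeed, let $p_\Phi<p<2$.
By compactness, $\M_{\mu_\Omega}$ is bounded on $L^p$ for
$\Omega:=\{\delta_rx:|x|=1,\ 1\le r\le2\}$. The measure $\mu_{\delta_r\Omega}$ is
$r^{|\ka|}$ times a linear image of $\mu_\Omega$, and
$\supp\psi\setminus\{0\}$ is covered by the sets $\delta_r\Omega$ with dyadic
$r\lesssim1$. Summing a geometric series, we find that $\M$ is bounded on $L^p$.
Larger $p$ follow by interpolation with $L^\infty$.

The rest of the article is devoted to Theorem \ref{local}.

\section{Auxiliary results}

\subsection{Standard estimates}

Besides integration by parts, we need three facts on oscillatory integrals (see
\cite[Ch.~VIII]{Stbook} and \cite[Ch.~1]{So}). They hold uniformly when the
phases, surfaces and compactly supported amplitudes range over bounded sets in
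$C^\infty$ and the stated lower bounds are uniform.
\begin{itemize}
\item[(O1)] A smooth density on a surface in $\R^3$ with Gaussian curvature of
size $\gtrsim1$ has Fourier transform $O((1+|\xi|)^{-1})$.
\item[(O2)] If $|\partial_s^2\phi(s,y)|\gtrsim1$ on a fixed interval which
contains the $s$-support of $a$ and a critical point $s^c(y)$ well in its
interior, then for $|\tau|\ge1$
\[
\int e^{-i\tau\phi(s,y)}a(s,y)\,ds=|\tau|^{-1/2}e^{-i\tau\phi(s^c(y),y)}b_\tau(y),
\]
with $b_\tau$ bounded in $C^\infty$.
\item[(O3)] If $|\phi''|\gtrsim1$ on an interval containing $\supp b$, then
$\int e^{-i\tau\phi}b\,dy=O(|\tau|^{-1/2})$.
\end{itemize}

Put $\M_\mu^\la f:=\sup_{1\le t\le2}|\mu_t*P_\la f|$. If $\mu$ is supported in a
fixed ball and $\la\ge1$, the inequality
$\sup_{[1,2]}|F|\le|F(1)|+\int_1^2|F'|$ gives
\begin{equation}\label{L1}
\|\M_\mu^\la\|_{1\to1}\lesssim\la\|\mu\| .
\end{equation}
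Apply the same inequality to $|F|^2$, and use the Cauchy--Schwarz inequality and
Plancherel's theorem. For multipliers with $|m_t|\le B$ and
$|\partial_tm_t|\le RB$, where $R\ge1$, this gives
\begin{equation}\label{L2}
\Big\|\sup_{1\le t\le2}|m_t(D)f|\Big\|_2\lesssim R^{1/2}B\,\|f\|_2 .
\end{equation}

\subsection{From $1\le t\le2$ to all $t>0$}

\begin{lemma}\label{global}
Let $\mu\ge0$ be supported in a fixed ball, $1<p\le2$ and $c>0$. If
$\|\mu\|\le B$ and $\|\M^\la_\mu\|_{p\to p}\le B\la^{-c}$ for all $\la\ge2$, then
$\|\M_\mu\|_{p\to p}\lesssim B$.
\end{lemma}

\begin{proof}
We may take $B=1$. Let $\M_kf:=\sup_{1\le2^kt\le2}|\mu_t*f|$ for
$k\in\mathbb Z$. Then
\begin{equation}\label{LP}
\M_kf\le CM_{\rm HL}f+\sum_{\la\ge2}\M_kP_{2^k\la}f ,
\end{equation}
and $\|\M_kP_{2^k\la}\|_{p\to p}\le\la^{-c}$ by scaling. In particular, the
$L^p$-norm $B_n$ of $\sup_{|k|\le n}\M_k$ is finite.

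Consider the map $(f_k)_{|k|\le n}\mapsto(\M_kP_{2^k\la}f_k)_{|k|\le n}$. On
$L^p(\ell^p)$ its norm is at most $\la^{-c}$. On $L^p(\ell^\infty)$ its norm is
$O(B_n)$, since $\mu\ge0$ and
$|P_{2^k\la}f_k|\lesssim M_{\rm HL}(\sup_j|f_j|)$. By linearization and
interpolation, its norm on $L^p(\ell^2)$ is $O(\la^{-cp/2}B_n^{1-p/2})$. We apply
this to $f_k=\tilde P_{2^k\la}f$ and use the Littlewood--Paley inequality. Then
\eqref{LP} gives $B_n\lesssim1+B_n^{1-p/2}$, so that $B_n\lesssim1$ uniformly in
$n$.
\end{proof}

The following consequence is a case of Rubio de Francia's theorem \cite{RdF},
with the dependence on the mass made explicit.

\begin{corollary}\label{decay}
Let $\mu\ge0$ be supported in a fixed ball, with
$|\hat\mu(\xi)|\lesssim(1+|\xi|)^{-1}$. Then
$\|\M_\mu\|_{p\to p}\lesssim\|\mu\|^{2/p-1}$ for $3/2<p<2$.
\end{corollary}

\begin{proof}
Since $\hat\mu$ equals its convolution with a fixed Schwartz function,
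$\nabla\hat\mu$ has the same decay. So \eqref{L2} gives
$\|\M_\mu^\la\|_{2\to2}\lesssim\la^{-1/2}$. Interpolation with \eqref{L1} yields
$\|\M_\mu^\la\|_{p\to p}\lesssim\|\mu\|^{2/p-1}\la^{3/p-2}$. As
$\|\mu\|=\hat\mu(0)\lesssim1$, we also have $\|\mu\|\lesssim\|\mu\|^{2/p-1}$, and
Lemma \ref{global} applies.
\end{proof}

By (O1), this proves Theorem \ref{local} when $\zeta$ is not a root.

\section{Type A: Scaling to non-vanishing curvature}

Let $\zeta$ be of Type A. By \eqref{euler}, $T\ge2$. After a permutation and a
reflection of the coordinates and a dilation, we may assume that
$\zeta=(1,\tau)$. Put $\gamma(x_1):=\tau x_1^{\ka_2/\ka_1}$ and
$\alpha:=(1-T\ka_2)/\ka_1$. For $x_1>0$ we have
$\Phi(x)=x_1^{1/\ka_1}\Phi(1,x_2x_1^{-\ka_2/\ka_1})$, and therefore
\[
\Phi(x_1,\gamma(x_1)+u)=u^TW(x_1,u),\qquad W(x_1,0)=c\,x_1^\alpha,\quad c\neq0,
\]
with $W$ analytic. Let $\mu^h$ be the measure on $S$ given by
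$\chi_0(4x_1-4)\chi_1(u/h)\,dx_1du$. It suffices to show that
\begin{equation}\label{Aest}
\|\M_{\mu^h}\|_{p\to p}\lesssim h^{2/p-1}
\end{equation}
for all sufficiently small $h$, because these bounds are summable for $p<2$. We
write $u=hy$, so that $1/2\le|y|\le2$.

\subsection{The case $\tau=0$}

The map $\diag(1,h^{-1},h^{-T})$ takes $\mu^h$ to $h$ times a smooth density on
the graph of $y^TW(x_1,hy)$. As $h\to0$, this function tends in $C^\infty$ to
$c\,x_1^\alpha y^T$, whose Hessian determinant is
\[
c^2\,T\alpha(1-T-\alpha)\,x_1^{2\alpha-2}y^{2T-2}.
\]
Assumption \ref{ass}(ii) says precisely that $\alpha\neq0$ and $\alpha+T\ne1$.
Thus (O1) and Corollary \ref{decay} give $\|\M_{\mu^h}\|_{p\to p}\lesssim h$,
which implies \eqref{Aest}.

\begin{remark}\label{poly}
If $\Phi$ is a polynomial, then $c\,x_1^\alpha x_2^T$ is one of its monomials, so
$\alpha+T\ge2$. If $\alpha=0$, then $T\ka_2=1$. As $x_2^T$ divides $\Phi$, this
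forces $\Phi=cx_2^T$ and $\HP\equiv0$. So for polynomials, part (ii) of
Assumptions \ref{ass} follows from part (i).
\end{remark}

\subsection{The case $\tau\ne0$}

Here $\gamma''\ne0$, because $\ka_1\ne\ka_2$. The map $\diag(1,1,h^{1-T})$ takes
$\mu^h$ to the measure $\tilde\mu^h$ given by
$h\chi_0(4x_1-4)\chi_1(y)\,dx_1dy$ on the surface
\[
\big(x_1,\ \gamma(x_1)+hy,\ hy^TW(x_1,hy)\big).
\]
It has mass $O(h)$ and is supported in a fixed ball. By Corollary \ref{decay},
\eqref{Aest} will follow from $|\widehat{\tilde\mu^h}(\xi)|\lesssim|\xi|^{-1}$.

Split $\tilde\mu^h$ smoothly into $O(h^{-1/2})$ pieces, on each of which
$x_1=a+h^{1/2}x$ for some $a\sim1$ and $|x|\le1$. On such a piece the surface is
$(a,\gamma(a),0)+\mathcal L\,Z_h(x,y)$, where
\[
\mathcal L(z_1,z_2,z_3):=\big(h^{1/2}z_1,\ \gamma'(a)h^{1/2}z_1+hz_2,\ hz_3\big),
\qquad\|\mathcal L^{-1}\|\lesssim h^{-1}.
\]
By Taylor's formula, $Z_h$ tends in $C^\infty$, uniformly in $a$, to
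\[
\big(x,\ y+\tfrac12\gamma''(a)x^2,\ F(y)\big),\qquad F(y):=ca^\alpha y^T .
\]
This is the graph of $F(z_2-\frac12\gamma''(a)z_1^2)$, whose Hessian determinant
is $-\gamma''(a)F'(y)F''(y)\neq0$. By (O1), the Fourier transform of each piece is
thus
\[
O\big(h^{3/2}|\mathcal L^{\sf T}\xi|^{-1}\big)=O\big(h^{1/2}|\xi|^{-1}\big).
\]
Summing over the pieces gives the required decay. This proves Theorem
\ref{local} for Type A.

\section{Types B and C: Estimates on $L^1$ and $L^2$}\label{secBC}

Let $\zeta$ be of Type B or C, with the notation of Section \ref{secnf}. We fix
small constants $\ve_0\ll\ve_1\ll1$, with $\ve_0$ dyadic, and let $\mu$ be the
image of $\chi_0(s/\ve_0)\chi_0(u/\ve_0)\,ds\,du$ under $X$. By Lemma
\ref{global}, it is enough to find $c>0$ with
\begin{equation}\label{goal}
\|\M^\la_\mu\|_{p\to p}\lesssim\la^{-c}.
\end{equation}
By \eqref{L1} and the trivial $L^\infty$-bound, we may assume that $\la$ is
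large.

\subsection{The Fourier transform of the dyadic pieces}

Let $h_0$ be the least dyadic number with $\la h_0^M\ge1$. The decomposition
\[
\chi_0(u/\ve_0)=\chi_0(u/h_0)+\sum_{h_0<h\le\ve_0}\chi_1(u/h)
\]
splits $\mu$ into $O(\log\la)$ measures $\mu^h$, $h_0\le h\le\ve_0$, of mass
$O(h)$. We fix $h$, and put
\[
m:=\widehat{\mu^h},\qquad \M^\la_h:=\M^\la_{\mu^h},\qquad \Lambda:=\la h^M\ge1 .
\]
Call an amplitude $a(s,u)$ \emph{adapted} if it is supported in the support of
the density of $\mu^h$ and satisfies
$|\partial_s^i\partial_u^ja|\lesssim h^{-j}$ for all $i,j$. Then $m$ and all its
derivatives have the form
\[
m_a(\xi):=\iint e^{-i\xi\cdot X(s,u)}a(s,u)\,ds\,du
\]
with adapted amplitudes.

The normal to $S$ at $X(\theta,0)$ is
\[
n(\theta):=e^{\theta(1-K)}\nu=
\big(e^{(1-\ka_1)\theta}\nu_1,\ e^{(1-\ka_2)\theta}\nu_2,\ 1\big).
\]
Since $\nu_2\ne0$, the equation
\begin{equation}\label{coord}
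\xi=\xi_3\big(n(\theta)+\eta e_1\big)
\end{equation}
defines smooth functions $\theta(\xi)$ and $\eta(\xi)$, homogeneous of degree
$0$, on a conic neighborhood of $\pm\nu$. Let
$\mathcal C:=\{\xi:|\theta|,|\eta|\le\ve_1\}$.

\begin{lemma}\label{fourier}
Let $a$ be adapted and $|\xi|\sim\la$. Then
\begin{equation}\label{size}
|m_a(\xi)|\lesssim\la^{-1}h^{1-M/2}.
\end{equation}
If $\xi\notin\mathcal C$, then $m_a(\xi)=O(\la^{-\infty})$. If
$\xi\in\mathcal C$ and $|\eta|\ge C_0h^{M-1}$, with a suitable constant $C_0$,
then $|m_a(\xi)|\lesssim_l(\la h|\eta|)^{-l}$ for every $l$.
\end{lemma}

\begin{proof}
If $\xi\notin\mathcal C$, then $|\nabla_{s,u}(\xi\cdot X)|\gtrsim\la$ on
$\supp a$, because $\ve_0\ll\ve_1$. Each integration by parts gains a factor
$(\la h)^{-1}\le\la^{-2/3}$.

For $\xi$ as in \eqref{coord}, formulas \eqref{X} and \eqref{q} give
$\xi\cdot X=\xi_3\phi$, where
\[
\phi=e^\theta\big[\nu\cdot z+(s-\theta)^2q(s-\theta,u)\big]+e^s\varphi(u)
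+\eta\,e^{\ka_1s}(\zeta_1+uv_1).
\]
On a fixed neighborhood of $(s,u,\theta,\eta)=0$, compared with which $\ve_1$ is
small, we have $|\partial_s^2\phi|\sim1$. There is a unique critical point $s^c$
in $s$. It is analytic in $(u,\theta,\eta)$, and
\begin{equation}\label{crit}
s^c=\theta+O(|u|^M+|\eta|),\qquad|\partial_s\phi|\sim|s-s^c| .
\end{equation}
At $\eta=0$, the critical value $\phi^c$ therefore satisfies
\[
\phi^c=e^\theta\nu\cdot z+e^\theta\varphi(u)+O(|u|^{2M}),\qquad
\partial_\eta\phi^c=e^{\ka_1\theta}(\zeta_1+uv_1)+O(|u|^M).
\]
By Lemma \ref{normal}, and since $v_1\ne0$, we can thus write
\[
\phi^c=e^\theta\nu\cdot z+u^MY_0(u,\theta)+\eta Y_1(u,\theta,\eta),
\qquad|Y_0|\sim1\sim|\partial_uY_1|,
\]
with analytic $Y_0$ and $Y_1$. Substituting $u=hy$ and applying (O2), we get
\[
|m_a(\xi)|\lesssim\la^{-1/2}h\,\Big|\int e^{-i\xi_3\Psi(y)}b(y)\,dy\Big|,
\qquad\Psi(y):=h^My^MY_0(hy,\theta)+\eta Y_1(hy,\theta,\eta).
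\]
Here $b$ is bounded in $C^\infty$ and supported in $|y|\le2$, and also in
$|y|\ge1/2$ if $h>h_0$.

If $|\eta|\ge C_0h^{M-1}$, then $|\Psi'|\sim h|\eta|$ and all higher derivatives
of $\Psi$ are $O(h|\eta|)$. The last integral is then $O((\la h|\eta|)^{-l})$,
and in particular $O(\Lambda^{-1/2})$. If $|\eta|\le C_0h^{M-1}$ and $h>h_0$,
then $|\Psi''|\sim h^M$ for $1/2\le|y|\le2$, and (O3) gives the bound
$O(\Lambda^{-1/2})$. For $h=h_0$ this bound is trivial. Since
$\la^{-1/2}h\Lambda^{-1/2}=\la^{-1}h^{1-M/2}$, the lemma follows.
\end{proof}

From \eqref{L1}, \eqref{L2} with $R\sim\la$, and \eqref{size}, we obtain
\begin{equation}\label{basic}
\|\M_h^\la\|_{1\to1}\lesssim\la h=\Lambda h^{1-M},\qquad
\|\M_h^\la\|_{2\to2}\lesssim A:=\la^{-1/2}h^{1-M/2}=\Lambda^{-1/2}h .
\end{equation}
By interpolation,
\begin{equation}\label{Cest}
\|\M_h^\la\|_{p\to p}\lesssim\Lambda^{3/p-2}\,h^{1-M(2/p-1)},\qquad1\le p\le2 .
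\end{equation}

\subsection{Roots of Type C}\label{secC}

If $p>3/2$ and $p>2M/(M+1)$, then in \eqref{Cest} the exponent of $\Lambda$ is
negative and that of $h$ is positive. For some $c>0$ the right-hand side is thus
at most $\Lambda^{-2c}h^{2cM}=\la^{-2c}$. Summing over the $O(\log\la)$ values of
$h$ gives \eqref{goal}.

\subsection{Roots of Type $\mathrm{B_{NT}}$}

Here $w=z$ by Remark \ref{types}, so that
\[
X=(1+u)\partial_uX+e^s\tilde\varphi(u)e_3,\qquad
\tilde\varphi(u):=\varphi(u)-(1+u)\varphi'(u).
\]
The function $\tilde\varphi$ vanishes to the order $M-1$. Writing $m=m_a$ and
integrating by parts in $u$, we find
\[
\partial_t\,m(t\xi)=-\iint e^{-it\xi\cdot X}
\Big[t^{-1}\partial_u\big((1+u)a\big)+i\xi_3e^s\tilde\varphi\,a\Big]\,ds\,du .
\]
The two terms in brackets are adapted amplitudes multiplied by $h^{-1}$ and by
$\la h^{M-1}\ge h^{-1}$, respectively. We may therefore use \eqref{L2} with
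$R\sim\la h^{M-1}$, and get $\|\M_h^\la\|_{2\to2}\lesssim(h/\la)^{1/2}$.
Interpolation with \eqref{basic} gives
$\|\M_h^\la\|_{p\to p}\lesssim\la^{3/p-2}h^{1/p}$, and \eqref{goal} follows for
$p>3/2$.

\section{Type $\mathrm{B_T}$: An estimate on $L^{4/3}$}\label{secB}

We keep the notation of Section \ref{secBC}.

\begin{proposition}\label{key}
Let $\zeta$ be of Type B and $\ve>0$. Then $\M_h^\la$ is of weak type
$(4/3,4/3)$, with norm $O_\ve\big(\la^{2\ve}(\la h^3)^{1/4}\big)$.
\end{proposition}

With $\beta=(M+1)/2$ we have $(\la h^3)^{1/4}=\Lambda^{1/4}h^{1-\beta/2}$.
Marcinkiewicz interpolation with the $L^2$-bound in \eqref{basic} therefore gives
\[
\|\M_h^\la\|_{p\to p}\lesssim_\ve\la^{2\ve}\Lambda^{3/p-2}\,h^{1-\beta(2/p-1)},
\qquad4/3<p<2 .
\]
For $p>\max\{3/2,2\beta/(\beta+1)\}$ and small $\ve$, \eqref{goal} follows as in
Subsection \ref{secC}. So only the proposition remains to be proved.

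Put $\rho:=\la^\ve h^{(M-1)/2}$. At $p=4/3$, the bound \eqref{Cest} equals
$(\la h^3)^{1/4}h^{-(M-1)/4}$, which suffices if $\rho\ge\la^{-\ve}$. We may thus
assume that $\la$ is large in terms of $\ve$, and that
\begin{equation}\label{rho}
\rho\le\la^{-\ve},\qquad\la h\rho^2=\la^{2\ve}\Lambda\ge\la^{2\ve}.
\end{equation}

\subsection{Localization in frequency and in space}

We need two properties of the cone $\{\eta=0\}$. First, by \eqref{coord},
\begin{equation}\label{F}
\eta=\frac{\xi_1}{\xi_3}-F\Big(\frac{\xi_2}{\xi_3}\Big),\qquad
F(r):=\nu_1\Big(\frac r{\nu_2}\Big)^{\frac{1-\ka_1}{1-\ka_2}},
\end{equation}
and $|F''|\sim1$ near $\nu_2$, because $\nu_1\neq0$ and $\ka_1\ne\ka_2$. Second,
by \eqref{orth} the vector $w(\theta):=e^{\theta K}w$ is orthogonal to
$n(\theta)$ and $n'(\theta)$, so it is normal to the cone along the ray through
$n(\theta)$. For $|\xi|\sim\la$ and every unit vector $\mathbf e\perp w(\theta_0)$
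we thus have
\begin{equation}\label{tang}
|\mathbf e\cdot\nabla\eta(\xi)|\lesssim\la^{-1}\big(|\theta-\theta_0|+|\eta|\big).
\end{equation}
Arbitrary derivatives of order $k$ of $\theta$ and $\eta$ are $O(\la^{-k})$.

Call a kernel \emph{negligible} if it is $O(\la^{-\infty})(1+|y|)^{-4}$,
uniformly for $1\le t\le2$. This holds whenever its Fourier transform is
supported in $|\xi|\lesssim\la$ and is $O(\la^{-\infty})$ together with its
derivatives. Negligible kernels give rise to maximal operators of norm
$O(\la^{-\infty})$ on every $L^p$.

Choose $0\le\chi\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\chi(\cdot-j)=1$,
and put
\[
\pi_j(\xi):=\mathbf 1_{\{\xi_3>0\}}\,\chi_1(|\xi|/\la)\,\chi_0(\eta/\rho^2)\,
\chi(\theta/\rho-j)\qquad\text{if }|j|\rho\le2\ve_1 .
\]
For all other $j$ let $\pi_j:=0$, and let $\pi:=\sum_j\pi_j$. These functions
have bounded derivatives, since $\la\rho^2\ge1$. By Lemma \ref{fourier} and
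\eqref{rho}, the multiplier
$m(t\xi)\big[\chi_1(|\xi|/\la)-\pi(\xi)-\pi(-\xi)\big]$ has a negligible kernel.
The term with $\pi(-\xi)$ reduces to the one with $\pi(\xi)$ by complex
conjugation. It therefore suffices to estimate
$\sup_{1\le t\le2}|m(tD)\pi(D)f|$.

A \emph{block of width} $\sigma=2^l\rho\le1$, where $l\ge3$, is a set of integers
$I=\{k2^l,\dots,(k+1)2^l-1\}$. Put $\pi_I:=\sum_{j\in I}\pi_j$. We consider only
blocks with $\pi_I\ne0$, and fix $\theta_I=j\rho$ for some $j\in I$ with
$\pi_j\neq0$. Let $U_I$ be a box centered at the origin, of dimensions
$h\times h\sigma\times h\sigma$, whose first side is parallel to $w(\theta_I)$.

\begin{lemma}\label{kernel}
For $1\le t\le2$, the kernel $k_{I,t}$ of $m(tD)\pi_I(D)$ is negligible outside a
set $E_I$ which does not depend on $t$ and satisfies
$|E_I+U_I|\lesssim h\sigma$.
\end{lemma}

\begin{proof}
With a large constant $C$, we take
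\[
E_I:=\{te^{sK}z:\ 1\le t\le2,\ |s-\theta_I|\le C\sigma\}+CU_I .
\]
Then $E_I+U_I$ lies within distance $O(h\sigma)$ of the image of a box of
dimensions $1\times O(\sigma)\times O(h)$ under the Lipschitz map
$(t,s,r)\mapsto te^{sK}z+rw(\theta_I)$. Covering this box by cubes of side
$h\sigma$ shows that $|E_I+U_I|\lesssim h\sigma$.

Since $I$ has at most $\la$ elements, we may treat each $j\in I$ separately. With
$m=m_a$, its contribution to $k_{I,t}(y)$ is
\begin{equation}\label{kj}
\iint\check\pi_j\big(y-tX(s,u)\big)\,a(s,u)\,ds\,du .
\end{equation}
On $\supp\pi_j$ we have $s^c=j\rho+O(\rho)$ by \eqref{crit}. Split $a$ by means
of the cut-off $\chi_0((s-j\rho)/C_1\rho)$, with a large constant $C_1$. In the
part where $|s-j\rho|\ge C_1\rho$ we have $|\partial_s\phi|\gtrsim\rho$. Each
integration by parts in $s$ then gains a factor
$(\la\rho^2)^{-1}\le\la^{-2\ve}$, in the multiplier as well as in its
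derivatives. So this part has a negligible kernel.

In the remaining part $|s-\theta_I|\lesssim\sigma$ and $|u|\le2h$. Since
$h^M\le h\sigma$, \eqref{X} gives
\begin{equation}\label{near}
tX(s,u)=te^{sK}z+tu\,w(\theta_I)+O(h\sigma).
\end{equation}
Each derivative of $\pi_j$ in the direction $w(j\rho)$ costs a factor
$(\la\rho^2)^{-1}\le\la^{-2\ve}h$. By \eqref{tang}, each derivative in an
orthogonal direction costs only $(\la\rho)^{-1}\le\la^{-2\ve}h\rho$. Hence
$\check\pi_j$ is negligible outside the centered tube of length $h$ and radius
$h\rho$ in the direction $w(j\rho)$. This tube lies in a fixed multiple of $U_I$.
By \eqref{near}, the remaining part of \eqref{kj} is negligible outside $E_I$.
\end{proof}

\subsection{Linearization and the bilinear estimate}

Let $t(\cdot):\R^3\to[1,2]$ be measurable, and put
\[
Lf(y):=\big(m(tD)\tilde P_\la f\big)(y)\big|_{t=t(y)} .
\]
As in \eqref{basic}, $\|L\|_{2\to2}\lesssim A$. Let $g\in L^2$ with $|g|\le1$,
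and define
\[
G:=\pi(D)L^*g,\qquad
G_I(x):=\pi_I(D)L^*g(x)=\int\overline{k_{I,t(y)}(y-x)}\,g(y)\,dy .
\]
By Plancherel's theorem, the blocks of any fixed width satisfy
\begin{equation}\label{globalL2}
\sum_I\|G_I\|_2^2\lesssim A^2\|g\|_2^2 .
\end{equation}
Now let $U$ be any translate of $U_I$. By Lemma \ref{kernel}, replacing $g$ by
$g\mathbf 1_{U+E_I}$ changes $G_I$ on $U$ only by $O(\la^{-\infty})$. Since
$\|g\mathbf 1_{U+E_I}\|_2^2\lesssim h\sigma$, a second use of the $L^2$-bound for
$L$ gives the crucial local estimate
\begin{equation}\label{localL2}
\|G_I\|_{L^2(U)}^2\lesssim A^2h\sigma .
\end{equation}

For blocks $I,J$ of the same width $\sigma$, write $I\sim J$ if their dyadic
parents are adjacent but $I$ and $J$ are not. For the smallest width
$\sigma=8\rho$ we also write $I\sim J$ if $I$ and $J$ are equal or adjacent. Each
block is related to $O(1)$ others, and we have the Whitney decomposition
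\begin{equation}\label{whitney}
G^2=\sum_\sigma\ \sum_{I\sim J\text{ of width }\sigma}G_IG_J .
\end{equation}

\begin{lemma}\label{bilinear}
If $I\sim J$, then $\|G_IG_J\|_2^2\lesssim\la^3\rho^4hA^2\,\|G_J\|_2^2$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the width of $I$ and $J$. Put
\[
\Gamma_I:=\{\xi:\ \xi_3\sim\la,\ |\eta|\le3\rho^2,\ \dist(\theta/\rho,I)\le2\},
\]
and define $\Gamma_J$ likewise. We claim that
\begin{equation}\label{overlap}
|\Gamma_I\cap(\xi^0-\Gamma_J)|\lesssim\la^3\rho^4/\sigma
\qquad\text{for all }\xi^0\in\R^3 .
\end{equation}
For $\sigma=8\rho$ this holds because $|\Gamma_I|\lesssim\la^3\rho^3$. Otherwise
the $\theta$-ranges of $\Gamma_I$ and $\Gamma_J$ have distance $\sim\sigma$. Fix
$\xi_3$, and write $\xi':=\xi^0-\xi$. The conditions on $\theta(\xi)$ and
$\theta(\xi')$ confine $\xi_2$ to an interval, on which the function
\[
\xi_2\mapsto\xi_3F(\xi_2/\xi_3)+\xi_3'F(\xi_2'/\xi_3')
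\]
has the derivative $F'(\xi_2/\xi_3)-F'(\xi_2'/\xi_3')$, of size $\sim\sigma$. By
\eqref{F}, the conditions on $\eta(\xi)$ and $\eta(\xi')$ force this function to
equal $\xi_1^0+O(\la\rho^2)$. So $\xi_2$ lies in an interval of length
$O(\la\rho^2/\sigma)$. Given $\xi_2$ and $\xi_3$, the variable $\xi_1$ lies in an
interval of length $O(\la\rho^2)$. Integrating over $\xi_3\sim\la$ proves
\eqref{overlap}.

By Plancherel's theorem and the Cauchy--Schwarz inequality, \eqref{overlap}
implies
\begin{equation}\label{bil}
\|f_1f_2\|_2^2\lesssim\la^3\rho^4\sigma^{-1}\|f_1\|_2^2\|f_2\|_2^2
\quad\text{if }\supp\hat f_1\subset\Gamma_I,\ \supp\hat f_2\subset\Gamma_J .
\end{equation}

Fix a Schwartz function $\omega$ with $|\omega|\ge1$ on the unit cube and with
$\hat\omega$ compactly supported. Tile $\R^3$ by translates $U$ of $U_I$, and let
$\omega_U$ be $\omega$ composed with an affine map of $U$ onto the unit cube. A
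frequency in $\supp\hat\omega_U$ has a component $O(1/h)$ along $w(\theta_I)$ and
a component $O(1/(h\sigma))$ orthogonal to it. Add such a frequency to a point of
$\supp\pi_I$ or $\supp\pi_J$. By \eqref{rho}, both $\theta$ and $\eta$ vary along
the resulting segment by at most
\[
O\big(1/(\la h\sigma)\big)=O(\la^{-2\ve}\rho).
\]
In particular $|\theta-\theta_I|+|\eta|\lesssim\sigma$ on the segment, and
\eqref{tang} shows that $\eta$ in fact varies only by
$O(1/(\la h))=O(\la^{-2\ve}\rho^2)$. Thus $\omega_UG_I$ and $\omega_UG_J$ have
Fourier supports in $\Gamma_I$ and $\Gamma_J$, and \eqref{bil} gives
\[
\|G_IG_J\|_2^2\le\sum_U\|\omega_UG_I\cdot\omega_UG_J\|_2^2
\lesssim\frac{\la^3\rho^4}{\sigma}\,\sup_U\|\omega_UG_I\|_2^2\,
\sum_U\|\omega_UG_J\|_2^2 .
\]
By \eqref{localL2} and the rapid decay of $\omega$, the supremum is
$O(A^2h\sigma)$ and the last sum is $O(\|G_J\|_2^2)$. The factors $\sigma$
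cancel, and the lemma follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

If $I\sim J$ have width $\sigma$, then $\pi_I$ and $\pi_J$ are supported in a
convex wedge
\[
\{\xi:\ \xi_3>0,\ |\xi_2/\xi_3-n_2(\theta_I)|\le C\sigma\},
\]
and hence so is the Fourier transform of $G_IG_J$. For fixed $\sigma$ these
wedges have bounded overlap, and there are $O(\log\la)$ widths. By
\eqref{whitney}, Lemma \ref{bilinear} and \eqref{globalL2},
\[
\|G\|_4^4=\|G^2\|_2^2\lesssim(\log\la)^2\,\la^3\rho^4hA^4\,\|g\|_2^2
=(\log\la)^2\,\la^{1+4\ve}h^3\,\|g\|_2^2 ,
\]
where we have used $\rho^4=\la^{4\ve}h^{2M-2}$ and $A^4=\la^{-2}h^{4-2M}$.

Given a Schwartz function $f$ and a set $E$ of finite measure, choose $t(\cdot)$
so that $|L\pi(D)f|$ is at least half of $\sup_{1\le t\le2}|m(tD)\pi(D)f|$. Then
choose $g$ with $|g|=\mathbf 1_E$ and
$\langle L\pi(D)f,g\rangle=\int_E|L\pi(D)f|$. We obtain
\[
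\int_E\sup_{1\le t\le2}|m(tD)\pi(D)f|\,dy\le2\|f\|_{4/3}\|G\|_4
\lesssim\la^{2\ve}(\la h^3)^{1/4}|E|^{1/4}\|f\|_{4/3}.
\]
This is the asserted weak type estimate. The proofs of Proposition \ref{key},
Theorem \ref{local} and Theorem \ref{main} are now complete. \qed

\end{document}
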